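# A short proof of optimal mixing under a spectral-radius condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efthymiou proved that Glauber dynamics for the hard-core and Ising models mixes in $O(n\log n)$ steps below the uniqueness threshold of the $\rho$-ary tree, where $\rho$ is the (bounded) spectral radius of the graph. We give a short, self-contained proof. Its core is an induction on the number of vertices whose step is one application of Hölder's inequality. One further lemma improves $\rho$ to $\rho-1$, which is best possible for integers $\rho\ge3$.

## 1. Introduction

Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices, maximum degree $\Delta$, adjacency matrix $A$ and spectral radius $\rho$. Recall that $\sqrt\Delta\le\rho\le\Delta$. We consider two distributions $\mu$ on $\{0,1\}^V$.

- The *hard-core model* has $\mu(\sigma)\propto\lambda^{|\sigma|}$ on independent sets, where $\lambda>0$.
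- The *Ising model* has $\mu(\sigma)\propto\beta^{\#\{uv\in E:\ \sigma_u=\sigma_v\}}$, where $\beta>0$.

Glauber dynamics picks a uniformly random vertex and resamples its spin given the others. Its mixing time $T_{\rm mix}$ is the number of steps needed to come within total variation distance $1/4$ of $\mu$ from the worst start. For $z>1$ put $\lambda_c(z)=z^z/(z-1)^{z+1}$.

**Theorem 1** (Efthymiou [E1, Theorems 2.1 and 2.2]). *Fix $\varepsilon\in(0,1)$ and $R>1$. There is $C=C(\varepsilon,R)$ such that $T_{\rm mix}\le Cn\log n$ whenever $1<\rho\le R$ and $\mu$ is*

*(a) the hard-core model with $\lambda\le(1-\varepsilon)\lambda_c(\rho)$, or*

*(b) the Ising model with $\frac{|\beta-1|}{\beta+1}\le\frac{1-\varepsilon}{\rho}$.*

Condition (b) is equivalent to the interval for $\beta$ given in [E1]. That paper assumes $\rho$ bounded and omits the bound from the notation for $C$. The dependence is present in its proof and is explicit in [E3].

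### Previous work

Hayes [H] reached $\lambda\approx1/\rho$ by coupling, whereas $\lambda_c(\rho)\approx e/\rho$. In terms of maximum degree, optimal mixing holds for $\lambda<\lambda_c(\Delta-1)$ [ALO, CLV1, CLV2], and Chen and Jiang [CJ] found the optimal bound on total influence in that setting.

A spectral gap is known for $\lambda<1/(|\lambda_{\min}(A)|-1)$ [CCCYZ], with a short recent proof by Göbel et al. [GJM+]. On bipartite graphs this falls short of Theorem 1(a) by a factor larger than $e$.

The only proof of Theorem 1(a) that I know is Efthymiou's, reworked in [E2, E3]. It transfers influences to Weitz's tree of self-avoiding walks [W, CLV1], introduces a potential function, and imports two optimisation lemmas from [SSSY]. It then bounds weighted sums over each level of the tree and applies the main theorem of [CLV2].

### What is new

The contribution is a shorter proof of Theorem 1, given in Sections 2 and 3. It needs no auxiliary tree, potential function, multivariate optimisation or sum over levels. These are replaced by the induction hypothesis (7) below and a one-variable convexity inequality.

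Section 4 adds a one-page proof of the theorem of [CLV2] that [E1] uses as a black box. Thus we assume only textbook facts: Perron–Frobenius, the inequalities of Hölder and Pinsker, and the chain rule, convexity and product tensorization of entropy.

The same induction also proves more.

**Theorem 2.** *Fix $\varepsilon\in(0,1)$ and $R>2$. There is $C=C(\varepsilon,R)$ such that $T_{\rm mix}\le Cn\log n$ whenever $\rho\le R$ and, for the respective model,*
$$\lambda\le(1-\varepsilon)\lambda_c(R-1)\qquad\text{or}\qquad\frac{|\beta-1|}{\beta+1}\le\frac{1-\varepsilon}{R-1}.$$

Taking $R=\Delta$ recovers the maximum-degree theorem. For integers $R\ge3$ both thresholds are sharp, since just above them mixing is exponentially slow on suitable $R$-regular graphs [MWW, GM].

Theorem 2 disproves the conjecture in [E1, §1] that the ranges in Theorem 1 cannot be enlarged, although the thresholds agree to first order as $R\to\infty$. The non-backtracking criteria of [E2, E3] are related, but require control of an eigenvector or of the norm of a matrix power. I have not found Theorem 2 in the literature.

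**Borrowed ideas.** Deleting neighbours one at a time is Weitz's telescoping device [W]. The exponent $a$ below and the use of Hölder's inequality come from [SSSY]. Weighting by a power of a Perron vector comes from [E1]. Section 4 follows the plan of [CLV2].

## 2. Bounding influences

### Notation

Let $\pi$ be the law of $X\in\{0,1\}^U$, where $U\subseteq V$. We view $X$ as a vector in $\mathbb R^V$ that vanishes off $U$. If $X_v$ is not constant, its *influence vector* is
$$\Psi_\pi(v)=\mathbb E_\pi[X\mid X_v=1]-\mathbb E_\pi[X\mid X_v=0].$$
Its coordinates are $\Psi_\pi(v,u)=\operatorname{Cov}(X_v,X_u)/\operatorname{Var}(X_v)$, and
$$\mathbb E_\pi X=\mathbb E_\pi[X\mid X_v=0]+\pi(X_v=1)\,\Psi_\pi(v).\tag{1}$$

A *pinning* $\mu^\tau$ is $\mu$ conditioned on a feasible partial configuration $\tau$. Following [ALO], call $\mu$ *$\eta$-spectrally independent* if every pinning satisfies
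$$\operatorname{Cov}(X)\preceq\eta\operatorname{diag}(\operatorname{Var}X_v).$$
Equivalently, the matrix $\Psi$ on the non-constant coordinates has all eigenvalues at most $\eta$. This holds if some positive vector $w$ satisfies $\sum_u|\Psi(v,u)|w_u\le\eta w_v$ in every row.

Fix $d>1$. For $U\subseteq V$, let
$$\Gamma_U(v,u)=\sum_P d^{-\operatorname{length}(P)},$$
where $P$ ranges over the simple paths from $v$ to $u$ in $G[U]$, with length zero allowed. Let $K=K(d)\ge1$ be the Perron eigenvalue of the symmetric matrix $\Gamma_V$, with eigenvector $g>0$. Since $\Gamma_V\le\sum_{j\ge0}(A/d)^j$ entrywise,
$$K(d)\le\frac d{d-\rho}\qquad\text{for }d>\rho.\tag{2}$$

Put $F_U(v)=\sum_{u\in U}\Gamma_U(v,u)g_u$. This increases with $U$, and splitting paths by their first step gives
$$F_U(v)=g_v+\frac1d\sum_{u\in U,\ u\sim v}F_{U-v}(u),\qquad F_U(v)\le Kg_v.\tag{3}$$

### The hard-core model

Let $a=\frac{d-1}2\log\frac d{d-1}$, so that $0<a<\frac12$.

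**Lemma 3.** *For $p\in(0,1)$ and $\ell=-\log(1-p)$,*
$$\log\lambda_c(d)\le\log\frac p{1-p}+d\,\ell\,(dp)^{-1/a}.$$

*Proof.* The right side equals $\log p+\bigl(1+d(dp)^{-1/a}\bigr)\sum_{j\ge1}p^j/j$. As a function of $y=\log p$, this is $y$ plus a positive combination of exponentials, so it is convex. At $p=1/d$ its value is $\log\lambda_c(d)$, and its derivative in $y$ is $1+\frac{d+1}{d-1}-\frac da\log\frac d{d-1}=0$. ∎

**Proposition 4.** *If $\lambda\le e^{-s}\lambda_c(d)$ with $s>0$, the hard-core model is $\eta$-spectrally independent for $\eta=(1+\Delta\lambda/s)^aK^{1-a}$.*

*Proof.* After constant coordinates are discarded, every pinning is the hard-core model $\mu_U$ on an induced subgraph $G[U]$. Write $\Psi_U$ for its influences and $m_U$ for its mean vector. For $v\in U$ let
$$p=\mu_U(X_v=1),\qquad \ell=-\log(1-p),\qquad L=\log\lambda-\log\frac p{1-p}.$$
Lemma 3 gives $s+L\le d\,\ell\,(dp)^{-1/a}$, which rearranges to
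$$p\,(1+L/s)^a\le(\ell/s)^a\,d^{-(1-a)}.\tag{4}$$

Let $u_1,\dots,u_k$ be the neighbours of $v$ in $U$, and let $U_i=U\setminus\{v,u_1,\dots,u_{i-1}\}$. Define $p_i,\ell_i,L_i$ as above for the pair $(U_i,u_i)$. The odds $p/(1-p)$ equal $\lambda$ times the probability under $\mu_{U-v}$ that all the $u_i$ are unoccupied. That probability is $\prod_i(1-p_i)$, so
$$L=\sum_i\ell_i.\tag{5}$$
Also $\Psi_U(v)=e_v+m_{U_{k+1}}-m_{U_1}$, where $e_v$ is the unit vector at $v$. By (1), $m_{U_i}-m_{U_{i+1}}=p_i\Psi_{U_i}(u_i)$. Hence
$$\Psi_U(v)=e_v-\sum_ip_i\Psi_{U_i}(u_i).\tag{6}$$

Use the norm $\|z\|=\sum_u|z_u|\,g_u^{1-a}$. We claim that
$$\boxed{\ \|\Psi_U(v)\|\le(1+L/s)^a\,F_U(v)^{1-a}.\ }\tag{7}$$
We induct on $|U|$; when $k=0$ the sums below are empty. Apply (6) and the induction hypothesis, then (4), then Hölder's inequality:
$$\begin{aligned}
\|\Psi_U(v)\|&\le g_v^{1-a}+\sum_ip_i(1+L_i/s)^a\,F_{U-v}(u_i)^{1-a}\\
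&\le g_v^{1-a}+\sum_i(\ell_i/s)^a\,\bigl(F_{U-v}(u_i)/d\bigr)^{1-a}\\
&\le\Bigl(1+\frac1s\sum_i\ell_i\Bigr)^a\Bigl(g_v+\frac1d\sum_iF_{U-v}(u_i)\Bigr)^{1-a}.
\end{aligned}$$
By (5) and (3), this is exactly (7).

Finally, all odds are at most $\lambda$, so $\ell_i\le\log(1+\lambda)\le\lambda$ and $0\le L\le\Delta\lambda$. Thus (7) and (3) give $\|\Psi_U(v)\|\le\eta\,g_v^{1-a}$. ∎

### The Ising model

**Proposition 5.** *If $\frac{|\beta-1|}{\beta+1}\le\frac1d$, the Ising model is $K$-spectrally independent.*

*Proof.* Every pinning is an Ising law $\pi$ on some $G[U]$ with external fields, meaning extra factors $z_u^{\sigma_u}$ with $z_u>0$. We show by induction on $|U|$ that every such law satisfies $\sum_u|\Psi_\pi(v,u)|g_u\le F_U(v)$. By (3), this suffices.

Let $u_1,\dots,u_k$ be the neighbours of $v$ in $U$. Let $\pi_0$ be the law on $U-v$ given $X_v=0$, and let $\pi_i(\sigma)\propto\beta^{2\sigma_{u_i}}\pi_{i-1}(\sigma)$. Then $\pi_k$ is the law given $X_v=1$. Since $\pi_{i-1}$ and $\pi_i$ agree conditionally on $X_{u_i}$, (1) gives
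$$\Psi_\pi(v)=e_v+\sum_ic_i\Psi_{\pi_i}(u_i),\qquad c_i=\pi_i(X_{u_i}=1)-\pi_{i-1}(X_{u_i}=1).$$
The odds of these two probabilities are $r\beta$ and $r/\beta$ for some $r>0$. Therefore
$$|c_i|=\frac{|\beta-\beta^{-1}|}{r+r^{-1}+\beta+\beta^{-1}}\le\frac{|\beta-1|}{\beta+1}\le\frac1d,$$
and (3) closes the induction. ∎

## 3. Proof of Theorem 1

We use the following form of the Chen–Liu–Vigoda theorem [CLV2]. It is proved in Section 4.

**Proposition 6.** *Let $\mu$ be either model, and suppose it is $\eta$-spectrally independent with $\eta\ge1$. Suppose that in every pinning, every nonzero single-spin probability is at least $b$, where $0<b\le\frac12$. Then*
$$T_{\rm mix}\le\Bigl\lceil(4\Delta/b)^{2\eta/b}\,n\log\bigl(8n\log(1/b)\bigr)\Bigr\rceil.$$

We also use the elementary fact that
$$(z-1)^2\lambda_c(z)=z\Bigl(1+\frac1{z-1}\Bigr)^{z-1}\quad\text{is increasing in }z\text{ and at most }ez.\tag{8}$$

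**Corollary 7.** *Under the hypothesis of Proposition 4 or 5, $T_{\rm mix}\le Cn\log n$. The constant depends only on upper bounds for $K(d)$, $\Delta$, $1/(d-1)$ and, in the hard-core case, $1/s$.*

*Proof.* For the Ising model, $\beta^{\pm1}\le\frac{d+1}{d-1}$ and all conditional odds lie between $\beta^{-\Delta}$ and $\beta^\Delta$. So Proposition 6 applies.

For the hard-core model, $\lambda\le ed/(d-1)^2$ by (8). The odds $\lambda e^{-L}$ of a non-constant spin lie in $[\lambda e^{-\Delta\lambda},\lambda]$. So Proposition 6 gives a uniform constant when $\lambda\ge1/(2\Delta)$.

When $\lambda<1/(2\Delta)$, couple two copies of the chain by using the same vertex and the same coin, which proposes occupation with probability $\lambda/(1+\lambda)$. The updated vertex can disagree only if occupation is proposed and a neighbour disagrees. Each step therefore multiplies the expected number of disagreements by at most $1-\frac1n+\frac{\lambda\Delta}n\le1-\frac1{2n}$. Hence $T_{\rm mix}\le\lceil2n\log(4n)\rceil$. ∎

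*Proof of Theorem 1.* We have $\Delta\le R^2$. Also, $\rho>1$ forces $\Delta\ge2$, so $\rho\ge\sqrt2$.

For (a), take $s=\varepsilon/2$ and define $d$ by $d-1=e^{\varepsilon/4}(\rho-1)$. By (8) and (2),
$$\lambda\le e^{-\varepsilon}\lambda_c(\rho)\le e^{-s}\lambda_c(d),\qquad K(d)\le1+\frac{4\rho}{\varepsilon(\rho-1)}\le\frac{15}\varepsilon.$$
For (b), take $d=\rho/(1-\varepsilon)$, so that $K(d)\le1/\varepsilon$. In both cases apply Corollary 7. ∎

## 4. Proof of Proposition 6

Fix a distribution $\nu$ on the support of $\mu$ and let $f=\nu/\mu$. Write $\operatorname{Ent}_\pi f=\pi(f\log f)-\pi(f)\log\pi(f)$. For $S\subseteq V$ define
$$\begin{aligned}
H(S)&=\mathrm{KL}(\nu\,\|\,\mu)-\mathrm{KL}(\nu_{V\setminus S}\,\|\,\mu_{V\setminus S})\\
&=\mathbb E_{\tau\sim\nu}\,\mathrm{KL}(\nu^\tau\|\mu^\tau)=\mathbb E_{\tau\sim\mu}\operatorname{Ent}_{\mu^\tau}f.
\end{aligned}$$
Here the subscript $V\setminus S$ denotes a marginal, $\tau$ is the configuration off $S$, and the equalities are the chain rule.

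Let $\phi(\theta)=\mathbb E\,H(S)$, where $S$ contains each vertex independently with probability $\theta$. This is a nondecreasing polynomial on $[0,1]$, with $\phi(0)=0$ and $\phi(1)=\mathrm{KL}(\nu\|\mu)$.

**Step 1: $\phi(1)\le\theta^{-\eta/b}\phi(\theta)$ for $0<\theta\le1$.**

Fix $S$, and draw $\tau$ from $\nu$. For $u\in S$ let
$$p_u=\mu^\tau(X_u=1),\qquad q_u=\nu^\tau(X_u=1),\qquad y_u=\frac{q_u-p_u}{p_u(1-p_u)}.$$
If $p_u\in\{0,1\}$, then $q_u=p_u$ and we set $y_u=0$. Let $\Sigma$ be the covariance matrix of $\mu^\tau$, and let $\mathrm{kl}(q,p)$ denote binary relative entropy. By the chain rule,
$$\partial_uH(S):=H(S)-H(S-u)=\mathbb E_\tau\,\mathrm{kl}(q_u,p_u).$$

Now reveal a further spin $X_v$, with $v\in S-u$, drawn from $\nu^\tau$. The updated marginals $q'_u$ and $p'_u$ have means $q_u$ and, by (1), $p_u+y_v\Sigma_{uv}$. The function $\mathrm{kl}$ is jointly convex, and its $p$-derivative at $(q_u,p_u)$ is $-y_u$. Hence
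$$\mathbb E_{X_v}\mathrm{kl}(q'_u,p'_u)\ge\mathrm{kl}(q_u,\,p_u+y_v\Sigma_{uv})\ge\mathrm{kl}(q_u,p_u)-y_uy_v\Sigma_{uv}.$$
(If $p_u\in\{0,1\}$, all three expressions vanish.) Averaging over $\tau$ gives
$$\partial_v\partial_uH(S):=\partial_uH(S)-\partial_uH(S-v)\le\mathbb E_\tau[y_uy_v\Sigma_{uv}].$$

Sum over ordered pairs and use spectral independence. Then use $p_u(1-p_u)\ge b/2$ for non-constant spins, together with Pinsker's inequality $2(q-p)^2\le\mathrm{kl}(q,p)$:
$$\sum_{u\ne v\in S}\partial_v\partial_uH(S)\le(\eta-1)\,\mathbb E_\tau\sum_{u\in S}y_u^2\,p_u(1-p_u)\le\frac{\eta-1}b\sum_{u\in S}\partial_uH(S).$$

Differentiating the product measure of $S$ shows that the first and last sums have expectations $\theta^2\phi''(\theta)$ and $\theta\phi'(\theta)$. Therefore
$$(\theta\phi')'\le\Bigl(1+\frac{\eta-1}b\Bigr)\phi'\le\frac\eta b\,\phi'.$$
Integrating from $0$ gives $\theta\phi'\le\frac\eta b\phi$. So $\theta^{-\eta/b}\phi(\theta)$ is nonincreasing.

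**Step 2: $H(U)\le(8/b^2)^{|U|}\sum_{v\in U}H(\{v\})$ for nonempty $U$.**

Condition on the spins off $U$ and call the resulting law $\pi$. Its atoms have mass at least $\kappa=b^{|U|}$, and its support is connected by single-spin flips. By homogeneity assume $\pi(f)=1$, so that $f\le1/\kappa$.

Let $Q=\sum(f(\sigma)-f(\sigma'))^2$, summed over unordered pairs in the support that differ in one spin. Cauchy–Schwarz along a simple path of flips gives
$$\operatorname{Ent}_\pi f\le\operatorname{Var}_\pi f\le(\max f-\min f)^2\le2^{|U|}Q.$$

On the other hand, $(z\log z)''\ge\kappa$ on $(0,1/\kappa]$. So each pair contributes at least
$$\frac\kappa2\cdot\frac{\pi(\sigma)\pi(\sigma')}{\pi(\sigma)+\pi(\sigma')}\,(f(\sigma)-f(\sigma'))^2\ge\frac{\kappa^2}4(f(\sigma)-f(\sigma'))^2$$
to $\sum_{v\in U}\pi(\operatorname{Ent}_vf)$, where $\operatorname{Ent}_v$ is the entropy given all spins except $v$. Thus
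$$\operatorname{Ent}_\pi f\le4\,(2/b^2)^{|U|}\sum_{v\in U}\pi(\operatorname{Ent}_vf).$$
Averaging over the conditioning proves the claim.

**Step 3: $\phi(\theta)\le\sum_vH(\{v\})$ for $\theta=(b/(4\Delta))^2$.**

Given the spins off $S$, the measure $\mu$ is a product over the components $U$ of $G[S]$. Tensorization of entropy gives $H(S)\le\sum_UH(U)$.

A fixed connected set $U$ is a component with probability at most $\theta^{|U|}$. At most $\Delta^{2j}$ connected $j$-sets contain a given vertex, since each is traced by a walk around a spanning tree. By Step 2,
$$\phi(\theta)\le\sum_vH(\{v\})\sum_{j\ge1}\Bigl(\frac{8\Delta^2\theta}{b^2}\Bigr)^j=\sum_vH(\{v\}).$$

**Conclusion.** Steps 1 and 3 give $\mathrm{KL}(\nu\|\mu)\le C_0\sum_vH(\{v\})$ with $C_0=(4\Delta/b)^{2\eta/b}$.

Resampling $v$ lowers $\mathrm{KL}(\nu\|\mu)$ by exactly $H(\{v\})$. By convexity, one Glauber step therefore multiplies it by at most $1-1/(C_0n)$. It starts at no more than $n\log(1/b)$. Once it is at most $1/8$, Pinsker's inequality bounds the total variation distance by $1/4$. ∎

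This completes the proof of Theorem 1.

## 5. The sharp threshold

For Theorem 2 we need only improve (2). Let $D$ be the diagonal matrix of degrees, let $x=1/d\in(0,1)$, and let
$$B_x=I-xA+x^2(D-I)$$
be the matrix in the Ihara–Bass formula [B].

**Lemma 8.** *If the least eigenvalue $\gamma$ of $B_x$ is positive, then $K(d)\le(1-x^2)/\gamma$. In particular,*
$$K(d)\le\frac{d+1}{d+1-\rho}\qquad\text{for }d>\max\{1,\rho-1\}.$$

*Proof.* Perron–Frobenius, applied to $cI-B_x$ for large $c$, gives $h>0$ with $B_xh=\gamma h$. For adjacent $u,v$ put $\omega(u,v)=h_v-xh_u$. The eigenvalue equation at $v$ can be written in either of the forms
$$\gamma h_v+x\sum_{w\sim v}\omega(v,w)=(1-x^2)h_v,\qquad\gamma h_v+x\sum_{w\sim v,\ w\ne u}\omega(v,w)=\omega(u,v).\tag{9}$$
If $\omega(u,v)<0$, the second form gives some $\omega(v,w)<0$. Repeating this produces an infinite walk along which $h$ strictly decreases, which is impossible. So $\omega\ge0$.

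Define $F_U$ using $h$ in place of $g$; the recursion in (3) still holds. By induction on $|U|$, the second form of (9) gives $\gamma F_U(v)\le\omega(u,v)$ whenever $v\in U$ and $u$ is a neighbour of $v$ outside $U$. The first form then gives $\gamma F_V(v)\le(1-x^2)h_v$. Since $F_V=\Gamma_Vh$ and $h>0$, we get $K\le(1-x^2)/\gamma$.

Finally, the Laplacian $D-A$ is positive semidefinite, and
$$B_x=(1-x)\bigl((1+x)I-xA\bigr)+x^2(D-A).$$
Hence $\gamma\ge(1-x)(1+x-x\rho)$, which gives the second claim. ∎

*Proof of Theorem 2.* Choose $d$ and $s$ as in the proof of Theorem 1, with $R-1$ in place of $\rho$. They depend only on $\varepsilon$ and $R$, and the hypothesis of Proposition 4 or 5 holds. Since $d>R-1>1$, Lemma 8 gives $K(d)\le(d+1)/(d+1-R)$. Apply Corollary 7, with $\Delta\le R^2$. ∎

**Remark.** Lemma 8 also recovers the non-backtracking result of [E1]. Let $N$ be the non-backtracking matrix, with spectral radius $\rho_N>1$, and let $x=(1-\varepsilon)/\rho_N$. The Ihara–Bass formula
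$$\det(I-zN)=(1-z^2)^{|E|-n}\det B_z$$
shows that $B_z$ is nonsingular for $0\le z\le x$. As $B_0=I$, the matrix $B_x$ is positive definite, so $1\le K(1/x)\le\|B_x^{-1}\|_2$. For the Ising model with $\frac{|\beta-1|}{\beta+1}\le x$, Propositions 5 and 6 now give
$$T_{\rm mix}\le\exp\bigl(C(\varepsilon,\Delta)\,\|B_x^{-1}\|_2\bigr)\,n\log n.$$
This is [E1, Theorem 2.7], with the sign of the quadratic term taken as in its Theorem 5.3.
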